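\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{palatino}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mfrak}{\mathfrak{m}}

\title{A uniform version of a conjecture of Stanley-Zanello}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley and Zanello conjectured, and Alpoge proved, that counting partitions into at most $b$ distinct parts of size at most $n$ by their sum gives a unimodal sequence once $n$ exceeds a threshold depending on $b$. We prove that $n\geq 100$ suffices for every $b$. In particular, only finitely many truncated staircases are nonunimodal.
\end{abstract}

\maketitle

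\tableofcontents

\section{Introduction}

Counting the partitions inside a rectangle by their size gives a unimodal sequence, by a theorem of Sylvester \cite{sylvester}. The same holds for partitions with distinct parts inside a staircase, by a theorem of Dynkin \cite{dynkin}. For other shapes unimodality can fail, as Stanton \cite{stanton} showed in the first setting and Stanley and Zanello \cite{stanleyzanello} showed in the second. The latter authors singled out the ``truncated staircases'' $(n,n-1,\ldots,n-b+1)$. They proved unimodality for these when $b\leq 4$, found three counterexamples with $b=6$, and conjectured that unimodality holds for each fixed $b$ and all large $n$. Alpoge \cite{alpoge} proved this conjecture, with an unspecified threshold depending on $b$. His theorem does not apply when $b$ grows with $n$, and it leaves open whether there are infinitely many counterexamples. In this paper we obtain an explicit threshold that is independent of $b$.

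\section{Preliminaries}

We write $\Delta g(\ell):=g(\ell)-g(\ell-1)$ and $\Delta^2g(\ell):=\Delta g(\ell+1)-\Delta g(\ell)$. A sequence is \emph{unimodal}, with \emph{mode} $M$, if it is nondecreasing up to the index $M$ and nonincreasing from there on. A polynomial is called unimodal if its coefficient sequence is. A unimodal sequence that is symmetric about $\mu$ satisfies $\Delta g(\ell)\geq 0$ for $\ell\leq\mu+\frac12$, and $\Delta g(\ell)\leq 0$ for $\ell\geq\mu+\frac12$. The centered normal density of variance $\sigma^2$ is denoted $\varphi_\sigma$, and $Z$ is a standard normal random variable.

Let $g_{m,a}(\ell)$ be the number of $a$-element subsets of $\{0,\ldots,m-1\}$ with sum $\ell$. Its generating function is an elementary symmetric polynomial:
\begin{align}
\sum_\ell g_{m,a}(\ell)q^\ell=e_a(1,q,\ldots,q^{m-1})=q^{\binom a2}\binom ma_q=q^{\binom a2}\prod_{k=1}^a\frac{1-q^{m-a+k}}{1-q^k}.
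\end{align}

We use three known results on unimodality.
\begin{itemize}
\item (Sylvester \cite{sylvester}.) The sequence $g_{m,a}$, which is symmetric about $a(m-1)/2$, is unimodal.
\item (Dynkin \cite{dynkin}; see also \cite{stanley,odlyzkorichmond}.) The symmetric polynomial $\prod_{k=1}^n(1+q^k)$ is unimodal.
\item (Bj\"orner--Ekedahl \cite[Theorem A]{bjornerekedahl}.) In the Bruhat order on a parabolic quotient of a Weyl group, the number of elements of length $i$ below a given element of length $D$ is nondecreasing for $0\leq i\leq\lceil D/2\rceil$.
\end{itemize}
The last result applies to the partitions into distinct parts of size at most $n$, ordered by inclusion and graded by size. This poset is the quotient of type $B_n/A_{n-1}$ (see \cite{stanley}).

\section{Main result}

For $1\leq b\leq n$, put $\lambda_{n,b}:=(n,\ldots,n-b+1)$. Let $c_{n,b}(\ell)$ count the partitions of $\ell$ into at most $b$ distinct parts of size at most $n$, and let $F_{\lambda_{n,b}}(q):=\sum_\ell c_{n,b}(\ell)q^\ell$.

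\begin{thm}\label{maintheorem}
If $n\geq 100$, then $F_{\lambda_{n,b}}(q)$ is unimodal for every $1\leq b\leq n$.
\end{thm}

The counterexamples of \cite{stanleyzanello} are $(n,b)=(15,6),(17,6),(19,6)$, so the best absolute threshold lies between $20$ and $100$. We do not determine it. Theorem \ref{maintheorem} reduces the classification of all unimodal truncated staircases to a direct computation for the pairs $5\leq b<n\leq 99$, which we have not carried out. The proof below involves no enumeration of partitions, and it does not use the theorem of \cite{alpoge}.

Here is the plan. We first confine any failure of unimodality to a short window. For $b\leq 20$ the window comes from the Bj\"orner--Ekedahl theorem. A single Gaussian binomial coefficient dominates there, and $c_{n,b}$ is concave on the window. For larger $b$ the window begins at a mode of $c_{n,b-1}$, and many Gaussian binomial coefficients may contribute. We then compare the first two differences of $c_{n,b}$ with those of a mixture of normal densities of equal variance. The mixture is strongly log-concave, uniformly in $n$ and $b$. This forces $c_{n,b}$ to be strictly concave wherever its first difference changes sign.

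Several of these ideas have precedents. Comparison with a strongly log-concave density is the basis of \cite{alpoge}, where the density is that of a sum of $b$ uniform variables. Localizing by induction and then applying Fourier inversion goes back to Odlyzko and Richmond \cite{odlyzkorichmond}, and was used recently by Mao, Shi and Zhu \cite{maoshizhu} to prove Almkvist's conjecture. Asymptotic results on the central coefficients of $\binom ma_q$ appear in \cite{cjz,ono}. We need explicit estimates that are uniform in $a$, and we prove them from scratch.

\section{Proof of Theorem \ref{maintheorem}}

The case $b\leq 4$ is in \cite{stanleyzanello}, so we assume $b\geq 5$. Fix $n\geq 100$, and abbreviate $c_b:=c_{n,b}$ and $s:=\min(b,n/2)$.

\subsection{Handling the tails.}

Sorting partitions by their number of parts gives the first equality in
\begin{align}\label{decomp}
c_b(\ell)=\sum_{a=0}^b g_{n,a}(\ell-a)=\sum_{\substack{0\leq a\leq b\\ a\equiv b\ (2)}}g_{n+1,a}(\ell).
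\end{align}
For the second (used for $b=4$ in \cite{stanleyzanello}), adjoin a part equal to $0$ whenever the number of parts is not congruent to $b$ modulo $2$. The summands are symmetric and unimodal. Their centers are $a(n+1)/2$ in the first sum and $an/2$ in the second.

\begin{lem}\label{tails}
Let $D:=bn-\binom b2$.
\begin{enumerate}
\item[(i)] The sequence $c_b$ is nondecreasing up to $\lceil D/2\rceil$.
\item[(ii)] It is nonincreasing from $\lfloor bn/2\rfloor$ on, and also from $\lfloor s(n+1)/2\rfloor$ on.
\item[(iii)] If $c_{b-1}$ is nondecreasing up to some $M\leq b(n+1)/2$, then so is $c_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the Bj\"orner--Ekedahl theorem for $\lambda_{n,b}$, which has size $D$. Part (iii) follows from the first sum in \eqref{decomp}, and the first claim of (ii) follows from the second sum.

For the remaining claim we may assume $s=n/2$ and $\lfloor n(n+1)/4\rfloor\leq\ell<\lfloor bn/2\rfloor$. Then $\ell+1$ lies to the left of the center of $g_{n,a}(\cdot-a)$ for every $a>b$. Hence $\Delta c_b(\ell+1)\leq\Delta c_n(\ell+1)$, and the right side is nonpositive by Dynkin's theorem.
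\end{proof}

\subsection{Handling one Gaussian binomial coefficient.}\label{onegaussian}

Let $m\geq 100$, $q=e^{i\theta}$, and $e_a:=e_a(1,q,\ldots,q^{m-1})$. Put
\begin{align}
\sigma_a^2:=\frac{a(m-a)(m+1)}{12},\qquad \nu_a:=\frac{a(m-a)}{m-1},\qquad \psi_a(\theta):=\binom ma^{-1}e^{-ia(m-1)\theta/2}e_a.
\end{align}
We split the circle into the major arc $|\theta|<2\pi/m$ and the minor arc $\mfrak:=\{2\pi/m\leq|\theta|\leq\pi\}$, and set
\begin{align}
I_a:=\frac1{2\pi}\int_\mfrak|1-q|^2|e_a|\,d\theta.
\end{align}
Note that $I_a=I_{m-a}$. The next two lemmas are proved in Section \ref{arcs}.

\begin{lem}\label{major}
Write $t=\sigma_a\theta$. If $1\leq a\leq m-1$, then $0\leq\psi_a(\theta)\leq e^{-t^2/2}$ on the major arc. If $5\leq a\leq m-5$, then for all real $\theta$,
\begin{align}
0\leq e^{-t^2/2}-\psi_a(\theta)\mathbf 1_{|\theta|<2\pi/m}\leq\frac{1.001\,t^4e^{-t^2/2}}{20(\nu_a-1)}.
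\end{align}
\end{lem}

\begin{lem}\label{minor}
For $5\leq a\leq m/2$ we have $\sqrt{2\pi}\,\sigma_a^3I_a\leq\kappa_a\binom ma$, where
\begin{align}
\kappa_a:=\begin{cases}0.71&\text{if }5\leq a\leq 9,\\ 0.07&\text{if }10\leq a\leq 16,\\ 0.006&\text{if }a\geq 17.\end{cases}
\end{align}
For $5\leq a\leq 20$, the same bound holds with $I_a+I_{a-2}+I_{a-4}+\cdots$ in place of $I_a$.
\end{lem}

By Fourier inversion,
\begin{align}
g_{m,a}(\ell)=\binom ma\frac1{2\pi}\int_{-\pi}^\pi\psi_a(\theta)e^{-i(\ell-a(m-1)/2)\theta}\,d\theta.
\end{align}
Applying $\Delta^j$ multiplies the integrand by a factor of modulus $|1-q|^j\leq|\theta|^j$. The first part of Lemma \ref{major} therefore gives
\begin{align}\label{crude}
|\Delta^2g_{m,a}|\leq\frac{\binom ma}{\sqrt{2\pi}\,\sigma_a^3}+I_a\qquad(1\leq a\leq m-1).
\end{align}
For $5\leq a\leq m-5$, define
\begin{align}
R_a(\ell):=\frac{g_{m,a}(\ell)}{\binom ma}-\varphi_{\sigma_a}\!\left(\ell-\frac{a(m-1)}2\right),\qquad \beta_a:=\frac{0.76}{\nu_a-1}+\frac{\sqrt{2\pi}\,\sigma_a^3I_a}{\binom ma}.
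\end{align}
Then
\begin{align}\label{llt}
\sqrt{2\pi}\,\sigma_a^3|\Delta^2R_a|\leq\beta_a,\qquad \sqrt{2\pi}\,\sigma_a^2|\Delta R_a|\leq\beta_a/2.
\end{align}
Indeed, the error in Lemma \ref{major} contributes at most $1.001\,\E|Z|^{4+j}/(20(\nu_a-1))$ to the normalized $j$th difference, and $\E Z^6=15$, $\E|Z|^5<6.4$. For the minor arc contribution to the first difference, we use that $|1-q|\geq 6/m\geq 2/\sigma_a$ on $\mfrak$.

\subsection{Handling the bulk when $b\leq 20$.}\label{smallb}

Take $m=n+1\geq 101$ and $\lceil D/2\rceil<\ell<\lfloor bn/2\rfloor$. Every point of $[\ell-1,\ell+1]$ is within $b(b-1)/4=:x_b\sigma_b$ of the center $bn/2$ of $g_{m,b}$, where
\begin{align}
x_b^2=\frac{3b(b-1)^2}{4(m-b)(m+1)}<1.
\end{align}
In the second sum of \eqref{decomp}, apply \eqref{llt} to the term $a=b$ and \eqref{crude} to the terms with $1\leq a<b$. The term $a=0$, if present, vanishes near $\ell$. By the mean value theorem and the last assertion of Lemma \ref{minor},
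\begin{align}\label{concave}
-\frac{\sqrt{2\pi}\,\sigma_b^3}{\binom mb}\Delta^2c_b(\ell)\geq(1-x_b^2)e^{-x_b^2/2}-\frac{0.76}{\nu_b-1}-\kappa_b-\Sigma_b,
\end{align}
where $\Sigma_b$ is the sum of $\binom ma\sigma_a^{-3}\big/\big(\binom mb\sigma_b^{-3}\big)$ over $1\leq a<b$ with $a\equiv b\pmod 2$. Now
\begin{align}
\frac{\binom m{a-2}\sigma_{a-2}^{-3}}{\binom ma\sigma_a^{-3}}\leq\frac{a(a-1)}{(102-a)(103-a)}\left(\frac a{a-2}\right)^{3/2},
\end{align}
which is at most $0.013$ for $3\leq a\leq 9$ and at most $0.066$ for $3\leq a\leq 20$. So $\Sigma_b$ is bounded by a geometric series. The first two terms on the right of \eqref{concave} are worst at $m=101$, and we obtain the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|cccc}
$b$&$5$--$6$&$7$--$9$&$10$--$16$&$17$--$20$\\ \hline
$(1-x_b^2)e^{-x_b^2/2}\geq$&$0.98$&$0.93$&$0.58$&$0.24$\\
$0.76/(\nu_b-1)\leq$&$0.20$&$0.14$&$0.10$&$0.06$\\
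$\kappa_b=$&$0.71$&$0.71$&$0.07$&$0.006$\\
$\Sigma_b\leq$&$0.02$&$0.02$&$0.08$&$0.08$
\end{tabular}
\end{center}
In every column the right side of \eqref{concave} is positive. Thus $c_b$ is concave between $\lceil D/2\rceil$ and $\lfloor bn/2\rfloor$. By Lemma \ref{tails}, it is unimodal with a mode in that interval.

\subsection{Handling the bulk when $b\geq 21$.}

Now take $m=n$ in Section \ref{onegaussian}. Write $w_a:=\binom na$ and $W_a:=w_0+\cdots+w_a$. Since $w_a$ is log-concave, $W_a/w_a$ is increasing in $a$. Hence $W_a/W_{a-1}$ is decreasing, and
\begin{align}\label{partialsums}
W_a/W_{a'}\leq w_a/w_{a'}\qquad(a\leq a').
\end{align}

For $b\geq 20$, let $A=A_b$ be a random variable with $\P(A=a)=w_a/W_b$ for $0\leq a\leq b$. Put
\begin{align}
U:=s(n-s),\qquad \sigma^2=\sigma(b)^2:=\frac{U(n+1)}{12},\qquad h:=\frac{n+1}{2\sigma}.
\end{align}
Thus $a(n-a)\leq U$ for all $a\leq b$, and $h^2=3(n+1)/U$. For $b\geq 21$ we have $U\geq 21(n-21)$, so
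\begin{align}\label{constants}
\frac U{n+1}\geq 16.4,\qquad \frac U{n-1}\geq 16.75,\qquad h^2\leq 0.183,\qquad \sigma\geq 118.
\end{align}
We will compare the normalized sequence $C(\ell):=\sqrt{2\pi}\,\sigma c_b(\ell)/W_b$ with $f(\ell/\sigma)$, where
\begin{align}
f(x)=f_b(x):=\E\,e^{-(x-hA)^2/2}.
\end{align}

We first record two moment bounds. Since $(n-a)w_a=(a+1)w_{a+1}$, we have the telescoping sum
\begin{align}
\sum_{a=0}^bw_a\big((n-a)(s-a)-a(s+1-a)\big)=(n-b)w_b(s-b)\leq 0.
\end{align}
That is, $\E[(n-2A)(s-A)]\leq\E A$, and clearly $\E A\leq s$. Moreover $(n-2s)(s-A)\geq 0$, and
\begin{align*}
(n-2A)(s-A)&=(n-2s)(s-A)+2(s-A)^2,\\
U-A(n-A)&=(n-2s)(s-A)+(s-A)^2.
\end{align*}
It follows that
\begin{align}\label{moments}
\E(s-A)^2\leq s/2,\qquad \E[U-A(n-A)]\leq s.
\end{align}

\begin{lem}\label{approx}
Let $b\geq 21$ and $u(\ell):=C(\ell)-f(\ell/\sigma)$. Then $\sigma|\Delta u|\leq 0.054$ and $\sigma^2|\Delta^2u|\leq 0.1$ on $\Z$.
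\end{lem}

\begin{lem}\label{logconcave}
Let $b\geq 21$ and $V:=-\log f$. Then $0.24\leq V''\leq 1$ on $\R$.
\end{lem}

Let us finish the proof of the theorem assuming these lemmas. Since $\int_\R f=\sqrt{2\pi}$, Lemma \ref{logconcave} gives
\begin{align}
\sqrt{2\pi}\leq f(x)\int_\R e^{-V'(x)t-0.12t^2}dt=f(x)\sqrt{\frac{2\pi}{0.24}}\;e^{V'(x)^2/0.48}.
\end{align}
Hence, for every $x$,
\begin{align}\label{height}
f(x)\geq 0.489\,e^{-V'(x)^2/0.48}.
\end{align}

We prove the following statement by induction on $b\geq 20$:
\begin{quote}
\emph{The sequence $c_b$ is unimodal, with a mode $M_b\leq s(n+1)/2$ at which $f_b(M_b/\sigma(b))\geq 0.45$.}
\end{quote}
For $b=20$, Section \ref{smallb} provides a mode in $[10n-95,10n]$. This is within $105$ of $20h\sigma=10(n+1)$. Here $\sigma^2\geq 13466$, and $\P(A=20)\geq 1-\frac{20}{81}$ by \eqref{partialsums}. So $f_{20}(M_{20}/\sigma)\geq 0.75e^{-0.41}>0.45$.

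Now let $b\geq 21$, and put $P:=M_{b-1}$ and $Q:=\lfloor s(n+1)/2\rfloor$. Then $P\leq Q$. By Lemma \ref{tails}, $c_b$ is nondecreasing up to $P$ and nonincreasing from $Q$ on. We claim that
\begin{align}\label{window}
f\geq 0.16\quad\text{on }[P/\sigma,hs],
\end{align}
an interval which contains $Q/\sigma$. As $f$ is log-concave, it is enough to check the endpoints.

At the right endpoint, \eqref{moments} gives $h^2\E(s-A)^2\leq\frac{3(n+1)}{2(n-s)}\leq 3.03$. By Jensen's inequality, $f(hs)\geq e^{-1.515}>0.2$.

For the left endpoint, the monotonicity of $W_a/W_{a-1}$ shows that
\begin{align}
\P(A_{b-1}\leq a-1)\leq\P(A_b\leq a)\leq\P(A_{b-1}\leq a).
\end{align}
We can therefore couple the two variables so that $A_b-A_{b-1}\in\{0,1\}$. Since $\sigma(b)\geq\sigma(b-1)$, we then have
\begin{align}
\frac12\left(\frac P\sigma-hA_b\right)^2\leq h^2+\left(\frac{P-A_{b-1}(n+1)/2}{\sigma(b-1)}\right)^2.
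\end{align}
By Cauchy--Schwarz and the inductive hypothesis,
\begin{align}
f_b(P/\sigma)\geq e^{-h^2}f_{b-1}\big(P/\sigma(b-1)\big)^2\geq e^{-0.183}\cdot 0.45^2>0.16.
\end{align}
This proves \eqref{window}.

Call an integer $\ell\in[P,Q]$ \emph{critical} if $\Delta C(\ell)\cdot\Delta C(\ell+1)\leq 0$. Let $\ell$ be critical and put $J:=[(\ell-1)/\sigma,(\ell+1)/\sigma]$. By Lemma \ref{approx} and the mean value theorem, $f'\leq 0.054$ somewhere on $J$ and $f'\geq-0.054$ somewhere on $J$. So $|f'(x)|\leq 0.054$ for some $x\in J$. Since $|f'|\leq 1$ everywhere, \eqref{window} gives $f(x)\geq 0.15$. Thus $v:=|V'(x)|=|f'(x)|/f(x)$ is at most $0.36$. By \eqref{height},
\begin{align}
0.489\,v\,e^{-v^2/0.48}\leq 0.054.
\end{align}
The left side is increasing for $0\leq v\leq 0.36$ and exceeds $0.054$ at $v=0.115$. Hence $v<0.115$, and so $|V'|\leq 0.115+2/\sigma\leq 0.132$ on all of $J$. Using \eqref{height} again, we find that on $J$
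\begin{align}
f\geq 0.47,\qquad -f''=f\cdot\big(V''-(V')^2\big)\geq 0.47\,(0.24-0.132^2)>0.104.
\end{align}
By Lemma \ref{approx} and the mean value theorem, $\Delta^2C(\ell)<0$.

If $c_b$ were not unimodal, some $\ell\in[P,Q]$ would satisfy $\Delta C(\ell)\leq 0\leq\Delta C(\ell+1)$. This $\ell$ would be critical with $\Delta^2C(\ell)\geq 0$, which is impossible. So $c_b$ is unimodal, with a mode $M_b\in[P,Q]$. A mode is critical, so $f(M_b/\sigma)\geq 0.47$. This completes the induction, and with it the proof of Theorem \ref{maintheorem}, subject to the four lemmas.

\begin{proof}[Proof of Lemma \ref{approx}]
By \eqref{decomp}, $u=\E\,u_A$, where
\begin{align}
u_a(\ell):=\sqrt{2\pi}\,\sigma\left(\frac{g_{n,a}(\ell-a)}{w_a}-\varphi_\sigma\!\left(\ell-\frac{a(n+1)}2\right)\right).
\end{align}
For $0\leq a\leq b$, put $\bar a:=\min(a,n-a)$, $y:=1-a(n-a)/U\in[0,1]$, and, if $\bar a>0$, $r:=\sigma^2/\sigma_a^2=1/(1-y)$. Define
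\begin{align}
\mathcal E(a):=\begin{cases}r^{3/2}(1+\beta_a)-1&\text{if }\bar a\geq 5,\\ n^5&\text{if }\bar a\leq 4.\end{cases}
\end{align}
We claim that $\sigma^2|\Delta^2u_a|\leq\mathcal E(a)$ and $\sigma|\Delta u_a|\leq 0.54\,\mathcal E(a)$. For $\bar a\leq 4$ both left sides are trivially at most $6\sigma^3\leq n^5/2$. For $\bar a\geq 5$, Fourier inversion gives
\begin{align}
\sqrt{2\pi}\,\sigma^{j+1}\big|\Delta^j(\varphi_{\sigma_a}-\varphi_\sigma)\big|\leq\big(r^{(j+1)/2}-1\big)\E|Z|^j\qquad(j=1,2).
\end{align}
The claim then follows from \eqref{llt} and $(r-1)\E|Z|\leq 0.8\cdot\frac23(r^{3/2}-1)$. So it suffices to show that $\E\,\mathcal E(A)\leq 0.1$.

From now on, regard $y$ as a function of $A$, and put $X:=U/(n+1)\geq 16.4$. We have
\begin{align}\label{ybounds}
\E y\leq\frac1{n-s},\qquad \E y^2\leq 0.002,\qquad \P(y>\tfrac12)\leq 4e^{-X}.
\end{align}
The first bound is \eqref{moments}. For the other two, suppose first that $b\leq n/2$. For $1\leq a\leq b$,
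\begin{align}
\log\frac{w_a}{w_{a-1}}=\log\frac{n+1-a}{a}\geq\frac{2(n+1-2a)}{n+1},
\end{align}
and $n+1-2a=a(n-a)-(a-1)(n-a+1)$. Summing and using \eqref{partialsums}, we get $\P(y\geq t)\leq e^{-2Xt}$ for $t\geq 0$. This gives the third bound, and also $\E y^2\leq 1/(2X^2)\leq 0.002$. If instead $b>n/2$, then $y=(2A-n)^2/n^2$, and the law of $A$ is at most twice the symmetric binomial law. So $\E y^2\leq 6/n^2$, and $\P(y>\frac12)\leq 4e^{-n/4}\leq 4e^{-X}$ by Hoeffding's inequality.

We now split the values of $a$ into three classes.

\emph{The class $y\leq\frac12$.} Put $\nu:=U/(n-1)$. By \eqref{constants}, $\nu_a=\nu/r\geq 8.37$. Also $a(n-a)\geq 10.5(n-21)$, which forces $\bar a\geq 10$. Hence Lemma \ref{minor} gives $\beta_a\leq 0.87r/\nu+0.006+0.064\cdot\mathbf 1_{\bar a\leq 16}$, where $0.87/\nu\leq 0.052$. On $[0,\frac12]$ we have
\begin{align}
1.006\big((1-y)^{-3/2}-1\big)+0.052\big((1-y)^{-5/2}-1\big)\leq 1.64y+5.1y^2.
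\end{align}
To see this, note that the left side is $1.639y+y^2k(y)$ with $k$ increasing and $k(\frac12)<5.1$. Therefore
\begin{align}
\mathcal E(a)\leq 0.006+\frac{0.87}\nu+1.64y+5.1y^2+0.19\cdot\mathbf 1_{\bar a\leq 16}.
\end{align}
By \eqref{partialsums}, $\P(\bar A\leq 16)\leq 2w_{16}/w_{21}\leq 0.0014$. By \eqref{ybounds} and convexity in $s\in[21,n/2]$,
\begin{align}
\frac{0.87}\nu+1.64\,\E y\leq\frac{0.87}s+\frac{2.51}{n-s}\leq 0.074.
\end{align}
So this class contributes at most $0.006+0.074+0.0102+0.0003<0.091$.

\emph{The class $y>\frac12$, $\bar a\geq 5$.} Here $\beta_a\leq 1$ and $r\leq U/(5(n-5))\leq X/4$. By \eqref{ybounds}, the contribution is at most $2(X/4)^{3/2}\cdot 4e^{-X}<10^{-5}$.

\emph{The class $\bar a\leq 4$.} This has probability at most $2W_4/w_{21}\leq n^4/w_{21}$. Its contribution is thus at most $n^9/\binom n{21}$, which decreases in $n$ and is less than $0.0005$ at $n=100$.

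The total is less than $0.1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{logconcave}]
Fix $x$, and let $\pi(a)$ be the probability distribution on $\{0,\ldots,b\}$ proportional to $w_ae^{-(x-ha)^2/2}$. Differentiating gives $V''(x)=1-h^2\Var(\pi)$, so we must show that $h^2\Var(\pi)\leq 0.76$. This is a lattice form of the Brascamp--Lieb inequality \cite{brascamplieb}, and we prove it by the classical sign change argument (cf.\ \cite{karlinnovikoff}).

Put $\eta:=1.32h^2<\frac14$. For $1\leq a\leq b-1$, \eqref{constants} gives
\begin{align}
\frac{\pi(a)^2}{\pi(a-1)\pi(a+1)}=e^{h^2}\left(1+\frac{n+1}{a(n-a)}\right)\geq e^{h^2}\left(1+\frac{h^2}3\right)\geq e^\eta.
\end{align}
Let $\Theta(z):=\sum_{a\in\Z}e^{-\eta(a-z)^2/2}$. By continuity we can choose $z\in\R$ so that the distribution $\gamma(a):=e^{-\eta(a-z)^2/2}/\Theta(z)$ on $\Z$ has the same mean as $\pi$. The ratio $\pi/\gamma$ is log-concave, so the integers at which $\pi\geq\gamma$ form an interval $[a_1,a_2]$. Therefore
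\begin{align}
\Var(\pi)-\Var(\gamma)=\sum_{a\in\Z}\big(\pi(a)-\gamma(a)\big)(a-a_1)(a-a_2)\leq 0.
\end{align}
Next, $\Var(\gamma)=\eta^{-1}+\eta^{-2}(\log\Theta)''(z)$. By Poisson summation, $\Theta(z)$ is a constant multiple of $1+2\sum_{k\geq 1}e^{-2\pi^2k^2/\eta}\cos(2\pi kz)$. Hence
\begin{align}
(\log\Theta)''\leq\Theta''/\Theta\leq 100e^{-2\pi^2/\eta}\leq\eta/1000.
\end{align}
We conclude that $h^2\Var(\pi)\leq 1.001/1.32<0.76$.
\end{proof}

\subsection{Handling the major and minor arcs.}\label{arcs}

We return to the notation of Section \ref{onegaussian}.

\begin{proof}[Proof of Lemma \ref{major}]
Put $z:=m|\theta|/(2\pi)$, and suppose first that $z<1$. We have
\begin{align}
\psi_a(\theta)=\prod_{k=1}^a\frac{k\sin((m-a+k)\theta/2)}{(m-a+k)\sin(k\theta/2)}.
\end{align}
The expansion $-\log\frac{\sin\pi x}{\pi x}=\sum_{j\geq 1}\frac{\zeta(2j)}jx^{2j}$, valid for $|x|<1$, gives
\begin{align}
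-\log\psi_a(\theta)=\sum_{j\geq 1}\frac{\zeta(2j)}jS_j\left(\frac zm\right)^{2j},\qquad S_j:=\sum_{k=1}^a\big((m-a+k)^{2j}-k^{2j}\big)\geq 0.
\end{align}
Since $S_1=12\sigma_a^2$, the first term is $t^2/2$. Thus $\psi_a=e^{-t^2/2-\rho}$ with $\rho\geq 0$, which proves the first assertion.

Now $S_j=\sum_{k=1}^a\sum_{i=1}^{m-a}d(k+i)$, where $d(x):=x^{2j}-(x-1)^{2j}$ is convex for $x\geq 1$. The multiplicities of the values $k+i$ form a symmetric unimodal sequence on $\{2,\ldots,m\}$. So the average of $d(k+i)$ is at most the average of $d$ over $\{2,\ldots,m\}$, and hence $S_j\leq\nu_am^{2j}$. It follows that
\begin{align}
\rho\leq\frac{\rho_0}{1-z^2},\qquad\text{where}\quad\rho_0:=\frac{\zeta(4)}2\nu_az^4=\frac{t^4}{20\nu_a(1-m^{-2})^2}.
\end{align}
Let $5\leq a\leq m-5$, so that $\nu_a>4$. As $\rho_0\geq\nu_az^4/2$, we have $1-z^2+\rho_0/2\geq 1-1/\nu_a$. Therefore
\begin{align}
1-e^{-\rho}\leq\frac\rho{1+\rho/2}\leq\frac{\rho_0}{1-z^2+\rho_0/2}\leq\frac{\nu_a\rho_0}{\nu_a-1}.
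\end{align}
This proves the second assertion for $z<1$. For $z\geq 1$ it holds because $\rho_0\geq 1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
Let $p_k:=\sum_{j=0}^{m-1}q^{jk}$. Write $\langle g\rangle$ for the mean of $g$ over the whole circle, and $\|g\|:=\frac1{2\pi}\int_\mfrak|1-q|^2|g|\,d\theta$, so that $I_a=\|e_a\|$.

\emph{Step 1: power sums.} We have $|p_k|\leq m$, $\langle|p_k|^2\rangle=m$, and $|1-q||p_1|\leq 2$. From $|p_1|\leq\min(m,1/|\sin(\theta/2)|)$ we also get
\begin{align}
L:=\langle|p_k|\rangle=\langle|p_1|\rangle\leq\frac2\pi(1+\log 2m)\leq\frac m{24}.
\end{align}
Furthermore,
\begin{align}\label{sidelobe}
\max_\mfrak|p_1|\leq 0.22m,\qquad \frac1{2\pi}\int_\mfrak|p_1|^2d\theta\leq 0.1m.
\end{align}
The first bound follows from $|\sin x|/x\leq 0.218$ on $[\pi,2\pi]$ when $|\theta|\leq 4\pi/m$, and from $|p_1|\leq 1/\sin(2\pi/m)$ otherwise. The second holds because the major arc contributes at least $\frac{2m}\pi\int_0^\pi\frac{\sin^2x}{x^2}dx>0.9m$ to $\langle|p_1|^2\rangle$.

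For $k\geq 2$, the function $|p_k|$ has period $2\pi/k$ and so its powers are orthogonal to $\cos\theta$. Hence $\langle|1-q|^2|p_k|^i\rangle=2\langle|p_k|^i\rangle$, and by Cauchy--Schwarz $\langle|1-q||p_k|^i\rangle\leq\sqrt2\langle|p_k|^i\rangle$. Combine these facts with $|1-q||p_1|\leq 2$, with $|p_kp_{k'}|\leq\frac12(|p_k|^2+|p_{k'}|^2)$, and with \eqref{sidelobe}. For $0\leq j\leq 2$, $i\geq 0$, $r\geq 2$ and $k,k_1,\ldots,k_r\geq 2$, we obtain
\begin{gather*}
\|p_1^j\|\leq 2,\qquad \|p_1^jp_k\|\leq 2^{1+j/2}L,\qquad \|p_1^jp_{k_1}\cdots p_{k_r}\|\leq 2^{1+j/2}m^{r-1},\\
\|p_1^3\|\leq 4L,\qquad \|p_1^{4+i}\|\leq 0.4m(0.22m)^i,\qquad \|p_1^{3+i}p_k\|\leq 4\sqrt{0.1}\,m(0.22m)^i.
\end{gather*}
One product needs a better bound. Since $1\leq|1+q|+|1+q+q^2|$, we have $|1-q|^2|p_2p_3|\leq 2|1-q|(|p_2|+|p_3|)$. Thus $\|p_2p_3\|\leq 4\sqrt2L$.

\emph{Step 2: the range $a\leq 6$.} We insert these bounds in $e_1=p_1$, $2e_2=p_1^2-p_2$, and
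\begin{align*}
6e_3&=p_1^3-3p_1p_2+2p_3,\\
24e_4&=p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4,\\
120e_5&=p_1^5-10p_1^3p_2+15p_1p_2^2+20p_1^2p_3-20p_2p_3-30p_1p_4+24p_5,\\
720e_6&=p_1^6-15p_1^4p_2+45p_1^2p_2^2-15p_2^3+40p_1^3p_3-120p_1p_2p_3\\
&\qquad+40p_3^2-90p_1^2p_4+90p_2p_4+144p_1p_5-120p_6.
\end{align*}
The result is $I_0,I_1\leq 2$, $I_2\leq 1+L$, $6I_3\leq 16.5L$, $24I_4\leq 6.4m+59L$, and
\begin{align*}
120I_5&\leq 0.088m^2+55.1m+326L\leq 0.775m^2,\\
720I_6&\leq 0.0194m^3+34.2m^2+831m+1008L\leq 0.449m^3.
\end{align*}
In particular $I_1+I_3\leq 0.135m$ and $I_0+\cdots+I_4\leq 0.58m$. Define
\begin{align}
K_a:=\frac{m^3I_a}{\binom ma},\qquad T_a:=\frac{m^3(I_0+\cdots+I_{a-1})}{\binom ma}.
\end{align}
Since $120\binom m5\geq 0.903m^5$ and $720\binom m6\geq 0.858m^6$, we have
\begin{align}\label{initial}
K_5\leq 0.86,\qquad T_5\leq 0.78,\qquad K_6\leq 0.53,\qquad \frac{m^3(I_1+I_3)}{\binom m5}\leq 0.18.
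\end{align}
Also $\sigma_a^2\leq am^2/12$, so that
\begin{align}\label{convert}
\sqrt{2\pi}\,\sigma_a^3\leq 0.0604\,a^{3/2}m^3.
\end{align}
The case $a=5$ of the lemma follows, because $0.0604\cdot 5^{3/2}(0.86+0.18)<0.71$.

\emph{Step 3: the range $6\leq a\leq m/5$.} Newton's identity and \eqref{sidelobe} give
\begin{align}
(a+1)I_{a+1}\leq 0.22mI_a+m(I_0+\cdots+I_{a-1}).
\end{align}
Hence
\begin{align}\label{recurrence}
K_{a+1}\leq\frac m{m-a}(0.22K_a+T_a),\qquad T_{a+1}=\frac{a+1}{m-a}(K_a+T_a).
\end{align}
The coefficients are largest when $m=100$. Starting from \eqref{initial} and rounding up at each step, we get the following upper bounds for all $m\geq 100$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccccccccc}
$a$&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
$10^3K_a$&530&235&107&52&26.8&14.5&8.25&4.93&3.09&2.03&1.39&1\\
$10^3T_a$&104&47.3&24.3&12.9&7.14&4.15&2.52&1.6&1.06&0.73&0.52&0.4
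\end{tabular}
\end{center}
As long as $a+1\leq m/5$, the two fractions in \eqref{recurrence} are at most $\frac54$ and $\frac14$. By induction,
\begin{align}
10^3K_a\leq 0.9^{a-17},\qquad 10^3T_a\leq 0.4\cdot 0.9^{a-17}\qquad(17\leq a\leq m/5).
\end{align}
Since $a^{3/2}0.9^a$ is decreasing for $a\geq 17$, these bounds and the table give
\begin{align}
0.0604\,a^{3/2}(K_a+T_a)\leq\kappa_a\qquad(6\leq a\leq m/5).
\end{align}
By \eqref{convert}, this proves both assertions of the lemma in this range, which includes $6\leq a\leq 20$.

\emph{Step 4: the range $m/5\leq a\leq m/2$.} Put $\tau:=a/m$, $H:=-\tau\log\tau-(1-\tau)\log(1-\tau)$, and $\rho:=\sqrt{\tau/(1-\tau)}$. For $|z|=\rho$, the inequality of arithmetic and geometric means gives
\begin{align}
\prod_{j=0}^{m-1}|1+zq^j|^2\leq\left(1+\rho^2+\frac{2\rho|p_1|}m\right)^m.
\end{align}
So, by Cauchy's estimate, $|e_a|\leq\exp\big(mH/2+\sqrt{\tau(1-\tau)}\,|p_1|\big)$. We combine this with the standard bound $\binom ma\geq e^{mH}/\sqrt{8m\tau(1-\tau)}$ (see \cite[Chapter 10, Lemma 7]{macwilliamssloane}) to get
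\begin{align}\label{cauchy}
\frac{\sqrt{2\pi}\,\sigma_a^3|e_a|}{\binom ma}\leq 0.1732\,m^5\tau^2(1-\tau)^2\exp\left(-\frac{mH}2+\sqrt{\tau(1-\tau)}\,|p_1|\right).
\end{align}
Let $\theta\in\mfrak$ and $\frac15\leq\tau\leq\frac12$. By \eqref{sidelobe} and $\log\frac{1-\tau}\tau\geq 2(1-2\tau)$, the logarithmic derivative in $\tau$ of the right side is at most $(1-2\tau)(12.5+0.275m-m)\leq 0$. We may therefore replace $\tau$ by $\frac15$, where $H>\frac12$. Thus the right side of \eqref{cauchy} is at most $0.00444\,m^5e^{-m/4}e^{0.4|p_1|}$.

For $\frac17\leq|\theta|\leq\pi$, the quantity $x:=|1-q|$ lies in $[0.1427,2]$ and $|p_1|\leq 2/x$. The function $x^2e^{0.8/x}$ first decreases and then increases, and it is less than $6$ at both ends of this interval. On the rest of $\mfrak$ we use \eqref{sidelobe}. This gives
\begin{align}
\big\|e^{0.4|p_1|}\big\|\leq 6+\frac{e^{0.088m}}{2\pi}\int_{-1/7}^{1/7}\theta^2d\theta\leq 6+0.00031\,e^{0.088m}.
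\end{align}
Consequently
\begin{align}
\frac{\sqrt{2\pi}\,\sigma_a^3I_a}{\binom ma}\leq 0.00444\,m^5e^{-m/4}\big(6+0.00031\,e^{0.088m}\big).
\end{align}
The right side is decreasing for $m\geq 100$, and is less than $0.006$ at $m=100$.
\end{proof}

\end{document}
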